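\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}[1]{\mathbf{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\To}{\longrightarrow}
\newcommand{\R}{\Rightarrow}

\begin{document}

\title[Dimension shifting and functoriality]{On dimension shifting and the
functoriality of cohomology of categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Muro's theorem that the Baues-Wirsching complex is
a $2$-functor. We ask the homotopies involved to be natural in the
coefficients. A single induction by dimension shifting shows that they exist
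and are unique up to relative homotopy, and uniqueness forces them to respect
vertical and horizontal composition.
\end{abstract}
\maketitle

\section{Introduction}

Baues and Wirsching \cite{BW} attached a cochain complex $F^*(\C{C},D)$ to
each small category $\C{C}$ and natural system $D$ on $\C{C}$. Suitable
choices of $(\C{C},D)$ give Hochschild-Mitchell cohomology, cohomology of
classifying spaces with local coefficients, and Mac Lane cohomology of rings.
The pairs $(\C{C},D)$ form a category $\C{Nat}$ on which $F^*$ is a functor.

Muro described the effect of natural transformations on this complex. He
enlarged $\C{Nat}$ to a $2$-category $\C{Nat}_\F$ and extended $F^*$ to a
$2$-functor with values in complexes, cochain homomorphisms and relative
homotopy classes of homotopies \cite[Theorem 5.1]{Mu}. His proof uses three
explicit operators: an alternating sum for the homotopy, and two double sums
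for its compatibility with the two compositions. Each requires a long
computation of its boundary, which is left to the reader. (For Lie groupoids
the analogue of the first computation is written out in \cite[\S3.1]{Br}.)
We know of no other proof in the literature.

The aim of this note is to prove the same theorem (Theorem \ref{main})
without these operators. The key is to treat all coefficients at once. The
$(n+1)$-cochains of $D$ are the $n$-cochains of another natural system $SD$
(Lemma \ref{shift}), so a homotopy which is natural in $D$ can be continued
from each dimension to the next (Lemma \ref{key}). Existence is thereby
reduced to a one-line identity for $0$-cochains. The same lemma gives
uniqueness up to relative homotopy. Compatibility with the two compositions
then follows because sums and composites of natural operators are natural.
No result of \cite{Mu} and no theorem of homological algebra is assumed, and
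the $2$-functor obtained is Muro's (Remark \ref{same}).

Both ingredients have classical models. The system $SD$ is the analogue of
the bimodule in Hochschild's reduction theorem \cite{Ho}. The induction is
that of the method of acyclic models \cite{EM}, in a form dual to the one of
Barr and Beck \cite{BB}. Lemma \ref{key} could also be deduced from the
projective resolution behind \cite[Theorem 4.4]{BW}, the Yoneda lemma and the
comparison of resolutions; here Lemma \ref{shift} replaces all three. The
closest earlier work on natural systems is by Pirashvili and Redondo
\cite[Proposition 2.3]{PR}, who generalized Muro's localization theorem by
varying the coefficients and computing with injective cogenerators. Their
argument compares cohomology groups and does not construct the $2$-functor.

In the last section we recall how the (co)localization theorems follow. Our
proof also applies to homology (Remark \ref{hom}), for which such
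functoriality was anticipated in \cite{Mu} and noted in \cite{GNT}.

\section{Notation and conventions}

We keep close to the notation of \cite{Mu}, whose results are quoted with
the numbering of the arXiv version.

\medskip

\begin{center}
\begin{tabular}{|c|l|}
\hline \textit{symbols} & \textit{meaning}\\
\hline\hline $\C{C},\C{D},\C{E}$ & small categories\\
\hline $\varphi,\psi,\xi,\zeta$ & functors between them\\
\hline $\alpha,\beta,\gamma,\varepsilon$ & natural transformations of such functors\\
\hline $\theta,\lambda$ & $2$-morphisms of $\C{Cat}_\F$, see Section \ref{fact}\\
\hline $D,E,G$ & natural systems\\
\hline $s,t,\eta$ & natural transformations of natural systems\\
\hline
\end{tabular}
\end{center}

\medskip

Juxtaposition denotes ordinary and vertical composition, and $*$ denotes
horizontal composition, all read from right to left. All $2$-categories and
$2$-functors are strict. We write $\C{Cat}_2$ for the $2$-category of small
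categories.

\section{Factorization categories}\label{fact}

This section recalls the constructions of \cite{BW,Mu} needed to state the
theorem.

\begin{defn}
The \emph{factorization category} $\F\C{C}$ has the morphisms of $\C{C}$ as
objects. A morphism $f\to g$ is a pair $(h,k)$ with $kfh=g$, and
$(h',k')(h,k)=(hh',k'k)$.
\end{defn}

Replacing each functor category in $\C{Cat}_2$ by its factorization category
gives a $2$-category $\C{Cat}_\F$ with
\begin{itemize}
\item[] \textit{objects:} small categories;
\smallskip
\item[] \textit{$1$-morphisms} $\C{D}\to\C{C}$: natural transformations
$\alpha\colon\varphi\R\psi$ of functors $\C{D}\to\C{C}$, composed by $*$;
\smallskip
\item[] \textit{$2$-morphisms} from $\alpha\colon\varphi\R\psi$ to
$\beta\colon\xi\R\zeta$: pairs $\theta=(\varepsilon,\gamma)$ with
$\varepsilon\colon\xi\R\varphi$, $\gamma\colon\psi\R\zeta$ and
$\gamma\alpha\varepsilon=\beta$. The two compositions are
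$$(\varepsilon',\gamma')(\varepsilon,\gamma)=(\varepsilon\varepsilon',\gamma'\gamma),
\qquad
(\varepsilon,\gamma)*(\varepsilon',\gamma')=(\varepsilon*\varepsilon',\gamma*\gamma').$$
\end{itemize}
With this notation, and for $f\colon X\to Y$ in $\C{D}$, put
$$\F(\alpha)(f)=\alpha_Y\varphi(f),\qquad
\F(\alpha)(h,k)=(\varphi(h),\psi(k)),\qquad
\F(\theta)_f=(\varepsilon_X,\gamma_Y).$$

\begin{prop}\label{F}
These formulas define a $2$-functor $\F\colon\C{Cat}_\F\to\C{Cat}_2$.
\end{prop}

\begin{proof}
The two pairs have the required sources and targets since, for
$k\colon Y\to Z$,
$$\psi(k)\,\alpha_Y\varphi(f)\,\varphi(h)=\alpha_Z\varphi(kfh),\qquad
\gamma_Y\,\alpha_Y\varphi(f)\,\varepsilon_X=\beta_Y\xi(f).$$
Identities go to identities. For $\alpha'\colon\varphi'\R\psi'$ we have
$\F(\alpha)\F(\alpha')=\F(\alpha*\alpha')$ on objects, because
$(\alpha*\alpha')_Y=\alpha_{\psi'Y}\varphi(\alpha'_Y)$. All other conditions
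are equalities between parallel morphisms. They can be tested after the
faithful functor $\F\C{C}\to\C{C}^{\mathrm{op}}\times\C{C}$, and there they
hold because $\F(\alpha)$ becomes $\varphi^{\mathrm{op}}\times\psi$ and
$\F(\theta)$ becomes $\varepsilon^{\mathrm{op}}\times\gamma$.
\end{proof}

\section{Baues-Wirsching cochains and dimension shifting}

\begin{defn}[\cite{BW}]
A \emph{natural system} on $\C{C}$ is a functor $D$ from $\F\C{C}$ to abelian
groups. Its \emph{Baues-Wirsching complex} vanishes in negative dimensions,
and for $n\geq0$
$$F^n(\C{C},D)=\prod_{X_0\xleftarrow{\sigma_1}\cdots\xleftarrow{\sigma_n}X_n}
D(\sigma_1\cdots\sigma_n),$$
where a string of length $0$ is an object $X$, with composite $1_X$. The
differential $d=d_D$ is
\begin{align*}
d(c)(\sigma_1,\dots,\sigma_{n+1})={}&D(1,\sigma_1)c(\sigma_2,\dots,\sigma_{n+1})\\
&+\sum_{i=1}^n(-1)^ic(\sigma_1,\dots,\sigma_i\sigma_{i+1},\dots,\sigma_{n+1})\\
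&+(-1)^{n+1}D(\sigma_{n+1},1)c(\sigma_1,\dots,\sigma_n).
\end{align*}
For $n=0$ and $\sigma\colon X\to Y$ this means
$d(c)(\sigma)=D(1,\sigma)c(X)-D(\sigma,1)c(Y)$.
\end{defn}

A natural transformation $t\colon D\R E$ acts on coordinates and gives a
cochain homomorphism $t_*$. For $\theta\colon\alpha\R\beta$ in $\C{Cat}_\F$
we abbreviate
$$D^\alpha=D\F(\alpha),\qquad t^\alpha=t*1_{\F(\alpha)},\qquad
D^\theta=1_D*\F(\theta)\colon D^\alpha\R D^\beta,$$
and in superscripts we write $\varphi$ for $1_\varphi$. Thus
$(D^\alpha)^{\alpha'}=D^{\alpha*\alpha'}$, and naturality of $t$ gives
\begin{equation}\label{swap}
E^\theta t^\alpha=t^\beta D^\theta.
\end{equation}

\begin{defn}
The \emph{shift} of $D$ is the natural system $SD$ on $\C{C}$ given
\begin{itemize}
\item[] \textit{on objects:} by $SD(f)=\prod_g D(gf)$, where $g$ runs over
the morphisms whose source is the target of $f$;
\smallskip
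\item[] \textit{on morphisms:} by $(SD(h,k)x)(g)=D(h,1)x(gk)$.
\end{itemize}
Define $\eta\colon D(f)\to SD(f)$ and $e\colon SD(f)\to D(f)$ by
$$\eta(x)(g)=D(1,g)x,\qquad e(x)=x(1).$$
\end{defn}

Then $e\eta=1$. Moreover $\eta$ is a natural transformation $D\R SD$, since
both $SD(h,k)\eta$ and $\eta D(h,k)$ send $x$ to the family $(D(h,gk)x)_g$.
The maps $e$ need not be natural in $f$. However $SD$ is a functor of $D$,
and $e$ is natural in $D$.

For $n\geq0$ we identify
$$F^n(\C{C},SD)=F^{n+1}(\C{C},D),\qquad
c(\sigma_1,\dots,\sigma_n)(g)=c(g,\sigma_1,\dots,\sigma_n).$$
This identification is also natural in $D$.

\begin{lem}\label{shift}
For $n\geq1$ we have $d_D=\eta_*-d_{SD}$ on $F^n(\C{C},D)=F^{n-1}(\C{C},SD)$.
\end{lem}

\begin{proof}
By the definition of $SD$,
\begin{align*}
d_{SD}(c)(g,\sigma_1,\dots,\sigma_n)={}&c(g\sigma_1,\sigma_2,\dots,\sigma_n)\\
&+\sum_{i=1}^{n-1}(-1)^ic(g,\sigma_1,\dots,\sigma_i\sigma_{i+1},\dots,\sigma_n)\\
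&+(-1)^nD(\sigma_n,1)c(g,\sigma_1,\dots,\sigma_{n-1}).
\end{align*}
These are the negatives of all terms of $d_D(c)(g,\sigma_1,\dots,\sigma_n)$
except the first. The first is $D(1,g)c(\sigma_1,\dots,\sigma_n)$, which is
the value of $\eta_*(c)$.
\end{proof}

\begin{defn}
Let $\beta\colon\C{D}\to\C{C}$ be a $1$-morphism of $\C{Cat}_\F$. A
\emph{natural operator} over $\beta$ is a family of graded homomorphisms of a
fixed degree
$$z=z_D\colon F^*(\C{C},D)\To F^*(\C{D},D^\beta),$$
one for each natural system $D$ on $\C{C}$, such that
$z_Et_*=(t^\beta)_*z_D$ for every $t\colon D\R E$. We use the same name for
families defined in just one dimension.
\end{defn}

Natural operators of equal degree over $\beta$ can be added. If $z$ and $z'$
are natural over composable $\beta$ and $\beta'$, then the family
$z'z=(z'_{D^\beta}z_D)$ is natural over $\beta*\beta'$.

\begin{lem}\label{key}
Fix a sign $\pm$, and let $z$ be a natural operator over $\beta$ with
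$zd=\pm dz$. Suppose that $z=yd$ on $0$-cochains, for some natural operator
$y$ defined on $1$-cochains. Then $z=dr\pm rd$ for a natural operator $r$
over $\beta$.
\end{lem}

\begin{proof}
We construct the restriction $r^n$ of $r$ to $n$-cochains by induction, for
all $D$ simultaneously. With $r^0=0$ and $r^1=\pm y$ the equation holds on
$0$-cochains. Let $n\geq1$, and assume that $r^0,\dots,r^n$ are defined and
that the equation holds on $(n-1)$-cochains. The natural operator $w=z-dr^n$
on $n$-cochains satisfies
$$wd=\pm d(z\mp r^nd)=\pm ddr^{n-1}=0.$$
Define $\pm r^{n+1}_D$ to be the composite
$$F^{n+1}(\C{C},D)=F^n(\C{C},SD)\xrightarrow{\;w_{SD}\;}
F^*(\C{D},(SD)^\beta)\xrightarrow{\;e\;}F^*(\C{D},D^\beta),$$
where $e$ is applied to each coordinate. It is natural in $D$. By Lemma
\ref{shift}, the equation $w_{SD}d_{SD}=0$ and the naturality of $w$,
$$\pm r^{n+1}_Dd_D=e\,w_{SD}(\eta_*-d_{SD})=e\,(\eta^\beta)_*w_D=w_D.$$
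This is the required equation on $n$-cochains.
\end{proof}

\section{The 2-functoriality of the Baues-Wirsching complex}

We first describe the target and the source of the $2$-functor. The
$2$-category $\C{Cochain}_2$ has
\begin{itemize}
\item[] \textit{objects and $1$-morphisms:} those of the category
$\C{Cochain}$ of cochain complexes of abelian groups;
\smallskip
\item[] \textit{$2$-morphisms} $p\R q$: classes $[h]$ of homotopies from $p$
to $q$. Here $h$ has degree $-1$ and $dh+hd=q-p$, and two homotopies are
identified if they differ by $dr-rd$ with $r$ of degree $-2$. Vertical
composition is addition. The horizontal composite of $[h]\colon p\R q$
followed by $[h']\colon p'\R q'$ is $[h'p+q'h]\colon p'p\R q'q$.
\end{itemize}
The $2$-category $\C{Nat}_\F$ has
\begin{itemize}
\item[] \textit{objects:} pairs $(\C{C},D)$ of a small category and a natural
system on it;
\smallskip
\item[] \textit{$1$-morphisms} $(\C{C},D)\to(\C{D},E)$: pairs $(\alpha,t)$
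with $\alpha\colon\C{D}\to\C{C}$ in $\C{Cat}_\F$ and $t\colon D^\alpha\R E$,
composed by $(\alpha',t')(\alpha,t)=(\alpha*\alpha',t't^{\alpha'})$;
\smallskip
\item[] \textit{$2$-morphisms} $(\alpha,t)\R(\beta,s)$: those
$\theta\colon\alpha\R\beta$ in $\C{Cat}_\F$ with $t=sD^\theta$. Both
compositions are taken in $\C{Cat}_\F$, so that the composite of
\begin{equation}\label{hor}
\vcenter{\xymatrix@C=70pt{(\C{C},D)
\ar@/^15pt/[r]^{(\alpha,t)}_{\;}="a"\ar@/_15pt/[r]_{(\beta,s)}^{\;}="b"
&(\C{D},E)\ar@{=>}^{\;\theta}"a";"b"
\ar@/^15pt/[r]^{(\alpha',t')}_{\;}="c"\ar@/_15pt/[r]_{(\beta',s')}^{\;}="d"
&(\C{E},G)\ar@{=>}^{\;\theta'}"c";"d"}}
\end{equation}
is $\theta*\theta'$.
\end{itemize}
That $\theta*\theta'$ is again a $2$-morphism is the identity
\begin{equation}\label{comp}
(\alpha',s'E^{\theta'})(\alpha,sD^\theta)
=(\alpha*\alpha',\,s's^{\beta'}D^{\theta*\theta'}).
\end{equation}
It holds because $E^{\theta'}s^{\alpha'}=s^{\beta'}(D^\beta)^{\theta'}$ by
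\eqref{swap}, and $(D^\beta)^{\theta'}(D^\theta)^{\alpha'}=D^{\theta*\theta'}$
by Proposition \ref{F}.

The $1$-morphisms $(1_\varphi,t)$, written $(\varphi,t)$, form the category
$\C{Nat}$. The functor $F^*\colon\C{Nat}\to\C{Cochain}$ of Baues and
Wirsching is given by
$$F^*(\varphi,t)(c)(\sigma_1,\dots,\sigma_n)
=t_{\sigma_1\cdots\sigma_n}c(\varphi\sigma_1,\dots,\varphi\sigma_n).$$

\begin{thm}[Muro]\label{main}
The functor $F^*$ extends to a $2$-functor $\C{Nat}_\F\to\C{Cochain}_2$. In
other words, with the inclusions as vertical arrows, there is a commutative
square
$$\xymatrix{\C{Nat}\ar[r]^-{F^*}\ar[d]&\C{Cochain}\ar[d]\\
\C{Nat}_\F\ar[r]^-{F^*}&\C{Cochain}_2}$$
\end{thm}

\begin{proof}
\textit{On $1$-morphisms.} Each $\alpha\colon\varphi\R\psi$ is the target of
$\lambda_\alpha=(1_\varphi,\alpha)\colon1_\varphi\R\alpha$. Following
\cite{Mu}, put
$$F^*(\alpha,t)=F^*(\varphi,tD^{\lambda_\alpha}).$$
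This agrees with the given functor on $\C{Nat}$, because
$\lambda_{1_\varphi}$ is an identity. It preserves composition by
\eqref{comp}, applied to $\lambda_\alpha$ and $\lambda_{\alpha'}$, because
$\lambda_\alpha*\lambda_{\alpha'}=\lambda_{\alpha*\alpha'}$. In particular
$s_*F^*(\alpha,t)=F^*(\alpha,st)$.

\medskip

\textit{On $2$-morphisms.} A $2$-morphism
$\theta=(\varepsilon,\gamma)\colon\alpha\R\beta$ of $\C{Cat}_\F$ gives, for
every $D$, two cochain homomorphisms
$$p_\theta=F^*(\alpha,D^\theta),\quad q_\beta=F^*(\beta,1)
\colon\;F^*(\C{C},D)\To F^*(\C{D},D^\beta).$$
They are natural operators over $\beta$, as one sees by writing them out:
\begin{align*}
p_\theta(c)(\sigma_1,\dots,\sigma_n)
&=D(\varepsilon_{X_n},\gamma_{X_0}\alpha_{X_0})\,c(\varphi\sigma_1,\dots,\varphi\sigma_n),\\
q_\beta(c)(\sigma_1,\dots,\sigma_n)
&=D(1,\beta_{X_0})\,c(\xi\sigma_1,\dots,\xi\sigma_n).
\end{align*}
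Since $\beta=\gamma\alpha\varepsilon$, for a $0$-cochain $c$ we get
$$(q_\beta-p_\theta)(c)(X)=D(1,\gamma_X\alpha_X)\,d(c)(\varepsilon_X).$$
So Lemma \ref{key} applies with the sign $+$ to $z=q_\beta-p_\theta$ and
$y(c)(X)=D(1,\gamma_X\alpha_X)c(\varepsilon_X)$. It yields a natural
homotopy $h_\theta$ from $p_\theta$ to $q_\beta$.

The difference of two such natural homotopies anticommutes with $d$, and it
vanishes on $0$-cochains because it has degree $-1$. By Lemma \ref{key} with
the sign $-$ and $y=0$, it has the form $dr-rd$.

Now let $\theta\colon(\alpha,t)\R(\beta,s)$ be a $2$-morphism of
$\C{Nat}_\F$. Then $s_*p_\theta=F^*(\alpha,t)$ and
$s_*q_\beta=F^*(\beta,s)$, and we define
$$F^*(\theta)=[s_*h_\theta]\colon F^*(\alpha,t)\R F^*(\beta,s).$$
By the preceding paragraph, \emph{any natural homotopy from $p_\theta$ to
$q_\beta$ may be used as $h_\theta$ in this formula}. If $\theta$ is an
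identity we may use $0$, so identities are preserved.

\medskip

\textit{Vertical composition.} Let $\theta\colon(\alpha,t)\R(\alpha',t')$ and
$\theta'\colon(\alpha',t')\R(\beta,s)$. The operator
$(D^{\theta'})_*h_\theta$ is natural by \eqref{swap}. It is a homotopy from
$(D^{\theta'})_*p_\theta=p_{\theta'\theta}$ to
$(D^{\theta'})_*q_{\alpha'}=p_{\theta'}$. Hence we may use
$h_{\theta'\theta}=h_{\theta'}+(D^{\theta'})_*h_\theta$. As
$sD^{\theta'}=t'$, this gives
$$F^*(\theta'\theta)=[s_*h_{\theta'}+t'_*h_\theta]=F^*(\theta')F^*(\theta).$$

\medskip

\textit{Horizontal composition.} Consider diagram \eqref{hor}. We have
$q_{\beta'}q_\beta=q_{\beta*\beta'}$, and \eqref{comp} with identities in
place of $s$ and $s'$ gives $p_{\theta'}p_\theta=p_{\theta*\theta'}$. Hence
we may use $h_{\theta*\theta'}=h_{\theta'}p_\theta+q_{\beta'}h_\theta$. The
naturality of $h_{\theta'}$ and $q_{\beta'}$ with respect to
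$s\colon D^\beta\R E$ then gives
\begin{align*}
F^*(\theta*\theta')
&=[s'_*(s^{\beta'})_*(h_{\theta'}p_\theta+q_{\beta'}h_\theta)]\\
&=[(s'_*h_{\theta'})(s_*p_\theta)+(s'_*q_{\beta'})(s_*h_\theta)],
\end{align*}
which is the horizontal composite of $F^*(\theta)$ followed by
$F^*(\theta')$.
\end{proof}

\begin{rem}\label{same}
The homotopy assigned to $\theta$ in \cite{Mu} is $s_*h$, where
$h(c)(\sigma_1,\dots,\sigma_n)$ is
$$D(1,\gamma_{X_0}\alpha_{X_0})\sum_{i=0}^n(-1)^i
c(\varphi\sigma_1,\dots,\varphi\sigma_i,\varepsilon_{X_i},
\xi\sigma_{i+1},\dots,\xi\sigma_n).$$
Thus $h$ is Muro's homotopy for $s=1$, which goes from $p_\theta$ to
$q_\beta$, and the formula is natural in $D$. It is therefore a possible
choice of $h_\theta$, so the two $2$-functors coincide.
\end{rem}

\begin{rem}\label{hom}
We have used only products of abelian groups and sums of homomorphisms. The
proof is therefore valid for natural systems with values in any additive
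category with small products, if elements are read as morphisms from an
arbitrary object. The opposite of the category of abelian groups gives the
dual theorem for the chain complexes
$F_n(\C{C},D)=\bigoplus D(\sigma_1\cdots\sigma_n)$, with $D$ contravariant
on $\F\C{C}$.
\end{rem}

\section{(Co)localization theorems}

For completeness we derive the applications in
\cite[Theorems 6.5 and 6.12]{Mu}, by Muro's argument.

\begin{defn}\label{loc}
Let $\varphi\colon\C{C}\to\C{D}$ and $\psi\colon\C{D}\to\C{C}$ be functors
with $\varphi\psi=1$. They form a \emph{localization} if $\varphi$ is left
adjoint to $\psi$ with identity counit; then $\alpha\colon1\R\psi\varphi$
denotes the unit. They form a \emph{colocalization} if $\varphi$ is right
adjoint to $\psi$ with identity unit; then $\alpha\colon\psi\varphi\R1$
denotes the counit. A natural system on $\C{C}$ is \emph{(co)local} if it is
isomorphic to $E^\alpha$ for some natural system $E$ on $\C{C}$.
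\end{defn}

\begin{thm}\label{locthm}
Given a (co)localization and a (co)local natural system $D$, the restriction
$F^*(\psi,1)\colon F^*(\C{C},D)\to F^*(\C{D},D^\psi)$ is a homotopy
equivalence. In particular it induces isomorphisms in cohomology.
\end{thm}

\begin{proof}
The triangle identities say that $\varphi(\alpha_X)$ and $\alpha_{\psi Y}$
are identities. Let $\theta\colon1_{1_{\C{C}}}\R\alpha$ and
$\theta'\colon1_{\psi\varphi}\R\alpha$ be $(1,\alpha)$ and $(\alpha,1)$ for a
localization, and $(\alpha,1)$ and $(1,\alpha)$ for a colocalization. Since
$\varphi(\alpha_X)=1$, the transformation $(E^\alpha)^\theta$ is an identity.
Hence $D^\theta$ has an inverse $s$. Put $t=sD^{\theta'}$. In $\C{Nat}_\F$ we
have
$$1_{(\C{C},D)}\overset{\theta}{\Longrightarrow}(\alpha,s)
\overset{\theta'}{\Longleftarrow}(\psi\varphi,t)=(\varphi,t)(\psi,1),$$
so $F^*(\varphi,t)F^*(\psi,1)$ is homotopic to the identity by Theorem
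\ref{main}. The other composite $(\psi,1)(\varphi,t)=(1,t^\psi)$ is the
identity, since $\alpha_{\psi Y}=1$.
\end{proof}

\begin{rem}
Our definition of (co)locality is condition (2) of
\cite[Propositions 6.4 and 6.11]{Mu}, the one used in the proofs there.
Definition 6.3 of the arXiv version asks only that $D(1_X)\to D(f)$ be
invertible whenever $\varphi(f)$ is, and this is too weak. Take the
localization of $\{0<1<2\}$ onto $\{0<2\}$, and let $D$ be $\Z$ on $0\to1$
and zero elsewhere. That condition holds, but $H^1(\C{C},D)=\Z$ while
$D^\psi=0$. This has no bearing on Theorem \ref{main}.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BB} M.~Barr and J.~Beck, \emph{Acyclic models and triples},
Proceedings of the Conference on Categorical Algebra (La Jolla, 1965),
Springer, 1966, pp.~336--343.

\bibitem{BW} H.-J.~Baues and G.~Wirsching, \emph{Cohomology of small
categories}, J. Pure Appl. Algebra \textbf{38} (1985), 187--211.

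\bibitem{Br} O.~Brahic, \emph{Explicit cohomological transfer for Morita
equivalent Lie groupoids}, arXiv:2611.21212.

\bibitem{EM} S.~Eilenberg and S.~Mac Lane, \emph{Acyclic models}, Amer. J.
Math. \textbf{75} (1953), 189--199.

\bibitem{GNT} I.~G\'alvez-Carrillo, F.~Neumann and A.~Tonks, \emph{Andr\'e
spectral sequences for Baues-Wirsching cohomology of categories},
arXiv:1112.3996.

\bibitem{Ho} G.~Hochschild, \emph{On the cohomology groups of an associative
algebra}, Ann. of Math. (2) \textbf{46} (1945), 58--67.

\bibitem{Mu} F.~Muro, \emph{On the functoriality of cohomology of
categories}, arXiv:math/0411478.

\bibitem{PR} T.~Pirashvili and M.~J.~Redondo, \emph{Cohomology of the
Grothendieck construction}, arXiv:math/0504282.

\end{thebibliography}
\end{document}
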